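\documentclass[11pt,oneside]{book}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand\Tang{\mathbf{Tang}}
\newcommand\RMod{R\mathbf{Mod}}
\newcommand\gr{\operatorname{gr}}
\newcommand\cl{\operatorname{cl}}
\newcommand\cs{\mathbin{\#}}
\newcommand\rev[1]{\overline{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\mbox{}\\[30pt]
{\Huge\bfseries The algebra of Borromean rings\\[6pt] and the limits of quantum invariants\par}
\vspace{30pt}
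\vspace{60pt}
\textbf{Abstract}
\end{center}

\begin{quotation}
\noindent\small
A quantum invariant of links is obtained by interpreting tangles as linear maps. Such invariants can detect mutation and orientation, and braid groups have faithful linear representations, so one may hope that a single, sufficiently rich interpretation tells all links apart. We prove that none does.

For each $d$, we construct two inequivalent prime, non-split links which receive the same value from every monoidal functor from tangles to modules, over any commutative ring, that assigns to a strand a module with at most $d$ generators. The links are explicit and depend only on $d$. In particular, the category of tangles has no faithful linear model. We make no assumption of semisimplicity, self-duality, or origin in a Lie algebra.

The construction treats the Borromean rings as an alternating bracket. By nesting brackets, we obtain two sequences of links that coincide in their first $d$ terms, for a different reason each time, and then diverge. The Cayley--Hamilton theorem prevents a linear model from following them. The same brackets produce two distinct prime knots whose exteriors have the same vector in every 3-dimensional topological quantum field theory with a torus module of rank at most $d$.
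\end{quotation}
\end{titlepage}

\frontmatter
\chapter{Preface}

Can one quantum invariant distinguish all links? By a quantum invariant I mean what the formalism of Reshetikhin and Turaev \cite{RT,Turaev} produces from its most general input: a module for a strand, and linear maps for crossings, cups and caps, subject only to isotopy invariance. In categorical terms, a positive answer would follow from a faithful monoidal functor from tangles to modules.

Several neighbouring results make this look possible. Braid groups are linear, by the theorems of Bigelow and Krammer \cite{Bigelow,Krammer}. Crossingless tangles have a faithful model in matrices \cite{DP}, and so do 2-dimensional cobordisms \cite{GPT}. For string diagrams in symmetric categories, finite-dimensional models are jointly complete \cite{HHP,Selinger}, and Selinger asked whether a bounded dimension suffices. Ours is the corresponding question for tangles.

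The known negative results each exploit a feature of a particular family of invariants. Skein relations underlie the examples of Kanenobu \cite{Kanenobu}, the rotors of Anstee, Przytycki and Rolfsen \cite{APR}, and the links of Eliahou, Kauffman and Thistlethwaite \cite{EKT}. Insensitivity to mutation underlies the quantitative results of \cite{KLTVZ}, yet some quantum invariants do detect mutation \cite{MC}.

The closest earlier work is Kuperberg's \cite{Kuperberg}. Starting from the fact that the invariants associated with a simple Lie algebra cannot detect the orientation of a knot, he showed with a satellite construction that they cannot distinguish all prime unoriented knots either. He also recalled that invariants coming from finite groups \emph{can} detect orientation, so this starting point is not available in general. Meanwhile, new $R$-matrices with continuous parameters are being produced from braided Hopf algebras \cite{GK,GHKST}. I am not aware of an earlier argument that covers all of them.

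The main result, Theorem \ref{thm:prime}, answers the question in the negative, uniformly in the dimension:
\begin{quote}
\emph{For each $d$, there are two inequivalent prime, non-split links that no linear model of rank at most $d$ distinguishes.}
\end{quote}
As in Kuperberg's argument, the two links differ by the reversal of a part. The new step is to build, for an arbitrary invariant, a part whose reversal goes undetected, using nothing but a bound on the dimension.

Several ingredients are borrowed. The relation between iterated Bing doubles and commutators is classical, see Milnor \cite{Milnor} and Cochran \cite{Cochran}, and I describe satellites by splicing, after Eisenbud and Neumann \cite{EN} and Budney \cite{Budney}. Passing a sign along a network through the symmetries of its vertices is the idea of the graphs of Cai, F\"urer and Immerman \cite{CFI}. Measuring an invariant by the rank of a gluing matrix is the method of Freedman, Lov\'asz and Schrijver \cite{FLS}.

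For knots, the result is partial. Theorem \ref{thm:knots} treats the invariants which extend to a topological quantum field theory, where it should be compared with Funar's torus bundles \cite{Funar}. Whether an arbitrary linear model can distinguish all \emph{knots} is not settled here, and neither is Selinger's original problem.

\mainmatter
\chapter{Tangles, models, recurrences}\label{chap:models}

\noindent\emph{In this chapter:}
\begin{itemize}
\item[$\triangleright$] We define linear models of tangles, and isolate the only property of their invariants that we need: a linear recurrence under repeated connected sums. --- \emph{Section \ref{sec:models}}
\item[$\triangleright$] We explain why counterexamples should be prime, and show that doubling every component makes them so, at the price of squaring the rank. --- \emph{Section \ref{sec:prime}}
\end{itemize}

\section{From tangles to recurrences}\label{sec:models}

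We work with smooth links in the oriented 3-sphere; \cite{Rolfsen} is a source for the elementary facts that we use.

\begin{itemize}
\item[] \textbf{Terminology.} Links are oriented, and an equation between links means an isotopy which respects orientations. Two links are \emph{inequivalent} if no diffeomorphism of $S^3$ takes one to the other as a set; this also rules out mirror images and changes of orientation. Whenever a framing is needed, each component has the zero framing.
\end{itemize}

Let $\Tang$ be the monoidal category of framed, oriented tangles \cite[Chapter I]{Turaev}. Its objects are finite sequences of signs, and the endomorphisms of the empty sequence are the framed links. Throughout, $R$ is a commutative ring.

\begin{dfn}
A \emph{linear model} is a strong monoidal functor $F:\Tang\to\RMod$. It has \emph{rank at most $d$} if the module $F(+)$ is generated by $d$ elements. Its value on a link $L$ is the scalar $F(L)\in R$.
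\end{dfn}

Every linear model has finite rank. Indeed, a cup determines a finite sum $\sum_i v_i\otimes w_i$ in $F(+)\otimes F(-)$, and straightening a zigzag expresses any element of $F(+)$ as a combination of the $v_i$. The definition includes the functor associated with any finite-dimensional module over a ribbon Hopf algebra or superalgebra, whether or not the module is simple.

\begin{itemize}
\item[] \textbf{Notation.} If $J$ is a knot, $-J$ is its reverse, and $J^n$ is the connected sum of $n$ copies of $J$. If $C$ is a component of a link $L$, then $L\cs_C J$ is the result of tying $J$ into $C$ inside a small ball.
\end{itemize}

\begin{dfn}
An invariant $f$ of links with values in an $R$-module is \emph{$d$-recurrent} if, for each knot $J$, there exist $a_1,\ldots,a_d\in R$ such that
\begin{equation}\label{eq:rec}
f(L\cs_C J^{d+1})=\sum_{n=1}^{d}a_n\,f(L\cs_C J^{n})
\end{equation}
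for all links $L$ and components $C$ of $L$.
\end{dfn}

\begin{prop}\label{prop:recurrent}
The invariant of a linear model of rank at most $d$ is $d$-recurrent.
\end{prop}
\begin{proof}
Cutting $J$ open gives a tangle $+\to+$; let $\kappa$ be its image under the model $F$. By the Cayley--Hamilton theorem for finitely generated modules \cite[Proposition 2.4]{AM}, an endomorphism of a module with $d$ generators satisfies a monic polynomial of degree $d$. Multiplying by $\kappa$, we obtain
\[
\kappa^{d+1}=\sum_{n=1}^{d}a_n\kappa^n .
\]
Now cut $L$ along a horizontal plane that meets $C$ in a point of sign $+$. This produces tangles $S$ and $T$, independent of $n$, such that
\[
F(L\cs_C J^n)=F(T)\circ(\mathrm{id}\otimes\kappa^n\otimes\mathrm{id})\circ F(S).
\]
The right-hand side is linear in $\kappa^n$, and (\ref{eq:rec}) follows.
\end{proof}

\begin{remark}\label{rem:modified}
The proof also applies to renormalised invariants, whose value on the closure of a tangle $T:+\to+$ is a fixed linear function of $F(T)$: it suffices to cut the link open at $C$.
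\end{remark}

\begin{remark}\label{rem:rank}
We can even dispense with functors. Let $f$ take values in a field, and consider the matrix whose rows and columns are indexed by links with a chosen component, and whose entries are the values of $f$ on connected sums along those components. If this matrix has rank at most $d$, then $f$ is $d$-recurrent. For some $e\leq d+1$, the row of $J^e$ is a combination of the rows of $J,\ldots,J^{e-1}$, and evaluating this relation in the column of $L\cs_C J^{d+1-e}$ gives (\ref{eq:rec}).
\end{remark}

\section{The problem with composite links}\label{sec:prime}

If a model sends every tangle $+\to+$ to a scalar, it cannot see along which components a connected sum has been formed, and is incomplete for this simple reason. The reason disappears as soon as one takes direct sums or cables of models, and it says nothing about prime links. We want a statement that is informative in both situations.

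\begin{dfn}
A link is \emph{non-split} if no sphere in its complement has components of the link on both sides. It is \emph{prime} if every sphere meeting it transversely in two points bounds a ball that meets it in a single unknotted arc.

The \emph{double} $DL$ of $L$ is obtained by replacing each component with two parallel copies, equally oriented and with linking number zero.
\end{dfn}

Replacing each strand with two copies, parallel along the framing, is a monoidal functor $D:\Tang\to\Tang$ which sends $+$ to $(+,+)$. Hence, if $F$ has rank at most $d$, then $FD$ is a linear model of rank at most $d^2$.

\begin{lem}\label{lem:prime}
If $L$ is non-split and has at least two components, then $DL$ is non-split and prime.
\end{lem}
\begin{proof}
Choose disjoint tubular neighbourhoods $N_C$ of the components $C$ of $L$, and let $E$ be their exterior. Since $L$ is non-split, $E$ is irreducible. Its boundary is incompressible, because compressing $\partial N_C$ would give a sphere separating $C$ from the other components.

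The exterior $X$ of $DL$ is the union of $E$ with manifolds $Y_C\subset N_C$, each the product of a pair of pants with a circle. These are also irreducible with incompressible boundary. Thus $X$ is irreducible, so $DL$ is non-split, and the tori of $\partial E$ and $\partial X$ are $\pi_1$-injective in $X$.

Let a sphere $S$ meet $DL$ transversely in two points. They lie on the same component $C_1$, contained in some $N_C$, and $A:=S\cap X$ is a $\pi_1$-injective annulus bounded by meridians of $C_1$. A circle of $A\cap\partial E$ is inessential in $A$ if and only if it is inessential in $\partial E$, and by irreducibility we can remove all such circles with an isotopy.

If any circles remain, the piece of $A$ adjacent to one of its boundary components is an annulus in $Y_C$, joining a meridian of $C_1$ to a curve on $\partial N_C$. Project to the first homology of the pair of pants, which is free on the meridians $\mu_1,\mu_2$ of the two copies of $C$. One end of the annulus has class $\pm\mu_1$, while the other is a multiple of $\mu_1+\mu_2$. This is impossible.

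Therefore $S$ lies in $N_C$, where it bounds a ball. Both copies of $C$ are cores of $N_C$, so the ball contains neither of them entirely, and meets $DL$ in one arc of $C_1$. Embedding $N_C$ in $S^3$ as an unknotted solid torus turns $C_1$ into the unknot, which has no non-trivial summands. It follows that the arc is unknotted.
\end{proof}

\chapter{A bracket of links}\label{chap:bracket}

\noindent\emph{In this chapter:}
\begin{itemize}
\item[$\triangleright$] Splicing with the Borromean rings is an operation on links which behaves like an alternating bracket, with reversal in the role of negation. --- \emph{Section \ref{sec:bracket}}
\item[$\triangleright$] We nest brackets into a tower which is reversible on a prescribed finite set of inputs. A calculation with commutators shows that it is not reversible on the next one. --- \emph{Section \ref{sec:towers}}
\item[$\triangleright$] We prove that no linear model is complete, and that arbitrarily many prime links can share their values in all models of a given rank. --- \emph{Section \ref{sec:main}}
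\end{itemize}

\section{Splicing and the Borromean rings}\label{sec:bracket}

\begin{dfn}
A \emph{pattern} $P$ is a link with a distinguished component, its \emph{axis}. The union of the other components, possibly empty, is its \emph{body}. The \emph{reverse} $\rev{P}$ is obtained by reversing the orientation of the axis only. We say that $P$ is \emph{reversible} if $P=\rev{P}$ by an isotopy taking the axis to the axis.
\end{dfn}

\begin{cons}
Let $C$ be a component of a link, and $P$ a pattern in another copy of $S^3$. To \emph{splice $P$ along $C$}, remove open tubular neighbourhoods of $C$ and of the axis of $P$. Then glue the two boundary tori, matching the oriented meridian of each with the oriented preferred longitude of the other \cite{EN,Budney}.

Reversing a knot negates both its meridian and its longitude. Consequently, splicing $P$ along $-C$ is the same as splicing $\rev{P}$ along $C$.
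\end{cons}

If $C$ is an unknot, its exterior is a solid torus which exactly replaces the neighbourhood of the axis. The splice is then the 3-sphere of $P$, and a meridian of $C$ is parallel to the axis.

\begin{itemize}
\item[] \textbf{Notation.} For a group $\pi$, let $\gamma_1\pi:=\pi$ and $\gamma_{k+1}\pi:=[\pi,\gamma_k\pi]$. The quotients $\gr_k\pi:=\gamma_k\pi/\gamma_{k+1}\pi$ form a graded Lie ring, generated by $\gr_1\pi=H_1(\pi)$ \cite[Chapter 5]{MKS}. Conjugation acts trivially on it, so base points can be ignored. The map induced on $\gr\pi$ by a homomorphism depends only on the map induced on $H_1$.
\end{itemize}

Let $B=B_1\cup B_2\cup B_3$ be the Borromean rings, with fixed orientations. Recall that $B_1\cup B_2$ is an unlink, whose group $\pi$ is free on two meridians $m_1,m_2$, and that $B_3$ represents a conjugate of $[m_1,m_2]^{\pm1}$ \cite{Milnor}.

\begin{lem}\label{lem:borromean}
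Let $h$ be an orientation-preserving diffeomorphism of $S^3$ which preserves $B$ and $B_3$ as sets. If $h$ acts on the oriented components $B_1,B_2$ by the signed permutation matrix $M$, then $h(B_3)=(\det M)\,B_3$. Moreover, all eight signed permutation matrices occur.
\end{lem}
\begin{proof}
The map $h$ acts by $M$ on $H_1(\pi)$, hence by $\det M$ on $\gr_2\pi\cong\bigwedge^2H_1(\pi)\cong\mathbb{Z}$. This group is generated by the class of $B_3$, which proves the first claim.

For the second, realise the rings as the ellipses
\[
\{x=0,\ y^2+4z^2=4\},\qquad\{y=0,\ z^2+4x^2=4\},\qquad\{z=0,\ x^2+4y^2=4\}.
\]
The half-turn about a coordinate axis preserves the orientation of the ellipse perpendicular to it, and reverses the other two. This gives all the diagonal matrices.

Next, realise the rings as the alternating diagram of three congruent round circles in symmetric position. Perform a half-turn about the line of symmetry in the plane that passes through the centre of $B_3$. This reflects the diagram and switches every crossing. Each of the two operations exchanges the two alternating diagrams on these circles, so their composite preserves the link. It exchanges $B_1$ and $B_2$, which gives the remaining matrices.
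\end{proof}

\begin{dfn}
The \emph{bracket} $[P,Q]$ of two patterns is obtained from $B$ by splicing $P$ along $B_1$ and $Q$ along $B_2$. Its axis is $B_3$, and its body consists of the bodies of $P$ and $Q$.
\end{dfn}

\begin{remark}\label{rem:split}
Because $B_1$ and $B_2$ are unknots separated by a sphere, the spliced manifold is the connected sum of the 3-spheres of $P$ and $Q$. So $[P,Q]$ is a pattern, and its body is the split union of the two bodies. In the complement of this body, the meridians of $B_1$ and $B_2$ are freely homotopic to the axes of $P$ and $Q$.

If both of these axes are unknotted, then so is the axis of $[P,Q]$: once we forget the bodies, splicing just puts back the neighbourhoods of $B_1$ and $B_2$. In this case, the bracket is the usual insertion of two satellites into a Bing double.
\end{remark}

\begin{prop}\label{prop:bracket}
For all patterns $P$ and $Q$,
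\[
[\rev{P},Q]\;=\;[P,\rev{Q}]\;=\;[Q,P]\;=\;\rev{[P,Q]}.
\]
In particular, $[P,Q]$ is reversible if $P$ is reversible, and also if $P=Q$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:borromean}, there are orientation-preserving diffeomorphisms which take $(B_1,B_2,B_3)$ to
\[
(-B_1,B_2,-B_3),\qquad(B_1,-B_2,-B_3),\qquad(B_2,B_1,-B_3).
\]
They identify $[P,Q]$ with the reverses of $[\rev{P},Q]$, $[P,\rev{Q}]$ and $[Q,P]$, respectively. Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity, so these identifications are isotopies.
\end{proof}

\section{Towers and commutators}\label{sec:towers}

Proposition \ref{prop:bracket} gives a bracket two ways of being reversible: it can inherit the property, or acquire it from a coincidence of its arguments. This allows us to test a single input against any number of candidates, one after the other.

\begin{cons}\label{cons:tower}
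Given a sequence of patterns $X_n$, define its \emph{tower} by
\[
T_0(n):=X_n,\qquad\qquad T_j(n):=[\,T_{j-1}(n),\,T_{j-1}(j)\,]\quad\text{for }j\geq1.
\]
For example,
\[
T_1(n)=[X_n,X_1],\qquad\qquad T_2(n)=\big[[X_n,X_1],[X_2,X_1]\big].
\]
Among the $2^j$ inputs of $T_j(n)$, only the leftmost one depends on $n$. All the others belong to $\{X_1,\ldots,X_j\}$.
\end{cons}

\begin{lem}\label{lem:reversible}
The pattern $T_j(n)$ is reversible whenever $1\leq n\leq j$.
\end{lem}
\begin{proof}
The two arguments of $T_n(n)$ are equal, so it is reversible. By induction on $j\geq n$, the property is inherited by $T_j(n)$.
\end{proof}

We now pick inputs which are easy to recognise. Let $K$ be the pretzel knot $(3,5,7)$, with a fixed orientation. Trotter proved that $K\neq-K$ \cite{Trotter}. Its standard Seifert surface has genus one, so $K$ is prime. The symmetrised Seifert matrix is, up to sign, $\left(\begin{smallmatrix}8&5\\5&12\end{smallmatrix}\right)$, so the signature of $K$ is $\pm2$.

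\begin{lem}\label{lem:rigid}
Let $n,n'\geq1$. If a diffeomorphism of $S^3$ takes $K^n$ to $K^{n'}$ as a set, then $n=n'$, and it preserves the orientations both of $S^3$ and of the knot.
\end{lem}
\begin{proof}
Additivity of the genus gives $n=n'$. The signature of $K^n$ is non-zero, does not depend on the orientation of the knot, and changes sign with the orientation of $S^3$; so the latter is preserved. If the knot were reversed, we would have $K^n=(-K)^n$. Then $K=-K$ by Schubert's theorem that oriented knots factor uniquely into primes \cite{Schubert49}, a contradiction.
\end{proof}

We say that a component of knot type $K^n$ has \emph{colour} $n$. By the lemma, a diffeomorphism between links whose components all have positive colours preserves every colour and every orientation.

For the rest of the chapter, $X_n$ is the pattern whose body is $K^n$ and whose axis is a meridian of it, with linking number $+1$. By Remark \ref{rem:split}, the axis of $T_j(n)$ is unknotted, and its body is a split union of $2^j$ coloured knots.

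\begin{lem}\label{lem:commutator}
Let $\pi$ be the group of the body of $T_j(n)$. The axis lies in $\gamma_{2^j}\pi$. Its class in $\gr_{2^j}\pi$ is, up to sign, the Lie bracket of the meridians of the $2^j$ components, nested as in the tower.
\end{lem}
\begin{proof}
For $j=0$, the axis is a meridian. Suppose that the axes of $P$ and $Q$ lie in the $k$-th terms of the lower central series of their respective groups, with classes $p$ and $q$. By Remark \ref{rem:split}, the group of the body of $[P,Q]$ is the free product of these groups, and $m_1,m_2$ are mapped to conjugates of the two axes. So $B_3$, which is conjugate to $[m_1,m_2]^{\pm1}$, lies in the $2k$-th term and has class $\pm[p,q]$.
\end{proof}

Let $\Phi$ be the free group on $x_1,x_2,\ldots$. By the Magnus--Witt theorem \cite[Chapter 5]{MKS}, $\gr\Phi$ is the free Lie ring on these generators, and embeds in the free associative ring $\mathbb{Z}\langle x_1,x_2,\ldots\rangle$. In particular, it has no torsion.

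The group $\pi$ of Lemma \ref{lem:commutator} is a free product of knot groups. Abelianising each factor, we obtain a homomorphism $\varphi:\pi\to\Phi$ which sends a meridian of colour $i$ to a conjugate of $x_i$. It takes the class of the axis to $\pm g_j(n)$, where
\[
g_0(n):=x_n,\qquad\qquad g_j(n):=[\,g_{j-1}(n),\,g_{j-1}(j)\,].
\]

\begin{lem}\label{lem:nonzero}
If $n>j$, then $g_j(n)\neq0$.
\end{lem}
\begin{proof}
Order words of equal length lexicographically, with $x_1<x_2<\cdots$. Let $w_0$ be the empty word, and $w_j:=w_{j-1}x_jw_{j-1}$. We claim that, for all $n>j$, the largest word in the expansion of $g_j(n)$ is $x_nw_j$, with coefficient $1$.

This is clear for $j=0$. For $j\geq1$, the inductive hypothesis applies to both $g_{j-1}(n)$ and $g_{j-1}(j)$. The largest words of their products, in the two possible orders, are
\[
x_n\,w_{j-1}\,x_j\,w_{j-1}\qquad\text{and}\qquad x_j\,w_{j-1}\,x_n\,w_{j-1}.
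\]
The first is the larger, so it survives in the commutator.
\end{proof}

\section{The incompleteness theorem}\label{sec:main}

To turn a pattern into a link that remembers its oriented axis, it suffices to give the axis a colour of its own.

\begin{cons}
Fix $d\geq1$. For a pattern $P$ with an unknotted axis, let $\cl(P)$ be the link obtained by tying $K^{d+2}$ into the axis. We define
\[
L_d:=\cl\big(T_d(d+1)\big),\qquad\qquad L_d':=\cl\big(\rev{T_d(d+1)}\big).
\]
Each has $2^d+1$ components, exactly one of which has colour $d+2$.
\end{cons}

\begin{exm}
The link $L_1$ is the Borromean rings with $K^2$, $K$ and $K^3$ tied into $B_1$, $B_2$ and $B_3$. To get $L_1'$, reverse $B_3$ before tying in its knot.
\end{exm}

\begin{prop}\label{prop:distinct}
The links $L_d$ and $L_d'$ are non-split and inequivalent. Their doubles are also inequivalent.
\end{prop}
\begin{proof}
Let $N$ be the body of $T_d(d+1)$, let $\pi$ be its group, and put $k:=2^d$. Write $u\in\gr_k\pi$ for the class of the axis. By Lemmas \ref{lem:commutator} and \ref{lem:nonzero}, the element $s:=\varphi_*(u)$ of $\gr_k\Phi$ is non-zero. Local knots do not affect homotopy classes, so the component of colour $d+2$ has class $u$ in $L_d$, and $-u$ in $L_d'$.

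Suppose that a sphere splits one of the two links, and let $C$ be a component on the opposite side from the axis. The sphere decomposes $\pi$ as a free product. Retracting onto the factor that contains the axis fixes $u$ and kills the meridian of $C$. But that meridian is one of the entries of the bracket in Lemma \ref{lem:commutator}, so $u=0$, a contradiction.

Suppose next that a diffeomorphism $h$ takes $L_d$ to $L_d'$. By Lemma \ref{lem:rigid}, it preserves all colours and orientations. It therefore takes $N$ to $N$, and $h_*(u)=-u$. On the other hand, $\varphi h_*$ and $\varphi$ induce the same map on $H_1$, hence on $\gr_k$. We deduce that $s=-s$, which is impossible in a torsion-free group.

For the doubles, let $\pi'$ be the group of $DN$. This link is a split union of two-component links, each of a single colour $i$. Mapping the corresponding free factor to the cyclic group on $x_i$, by the total linking number, defines $\varphi':\pi'\to\Phi$. The exterior of $N$ is included in the complement of $DN$, and the composite $\pi\to\pi'\to\Phi$ induces $2\varphi_*$ on $H_1$, hence $2^k\varphi_*$ on $\gr_k$. Both components of colour $d+2$ thus lie in $\gamma_k\pi'$, and are sent to $2^ks$ in the case of $DL_d$, and to $-2^ks$ in the case of $DL_d'$. As before, a diffeomorphism would force these to be equal.
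\end{proof}

\begin{thm}\label{thm:main}
Every $d$-recurrent invariant takes the same value on $L_d$ and $L_d'$.
\end{thm}
\begin{proof}
Let $f$ be $d$-recurrent, and consider the differences
\[
\delta(n):=f\big(\cl(T_d(n))\big)-f\big(\cl(\rev{T_d(n)})\big).
\]
By Lemma \ref{lem:reversible}, $\delta(1)=\cdots=\delta(d)=0$.

Each of the two links in $\delta(n)$ depends on $n$ only through its leftmost input, which is a Hopf link with $K^n$ tied into the body. So each has the form $L\cs_C K^n$, for some $L$ and $C$ independent of $n$. Applying (\ref{eq:rec}) to both, with $J=K$, we find
\[
\delta(d+1)=\sum_{n=1}^{d}a_n\,\delta(n)=0.\qedhere
\]
\end{proof}

\begin{thm}[Incompleteness of linear models]\label{thm:prime}
For each $d\geq1$, the links $DL_{d^2}$ and $DL_{d^2}'$ are prime, non-split and inequivalent. They have the same value in every linear model of rank at most $d$, over every commutative ring.
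\end{thm}
\begin{proof}
The first statement follows from Proposition \ref{prop:distinct} and Lemma \ref{lem:prime}. If $F$ has rank at most $d$, then $FD$ has rank at most $d^2$. Its invariant is $d^2$-recurrent by Proposition \ref{prop:recurrent}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}
No linear model of $\Tang$ is faithful. No family of linear models of bounded rank, and in particular no finite family, distinguishes all prime, non-split links.
\end{cor}
\begin{proof}
Every linear model has finite rank, and the links of Theorem \ref{thm:prime} depend only on a bound for it.
\end{proof}

Theorem \ref{thm:main} also shows that the invariants of Remarks \ref{rem:modified} and \ref{rem:rank} are incomplete. Nor is the failure confined to pairs.

\begin{cor}
For all $d,m\geq1$, there are $2^m$ pairwise inequivalent prime, non-split links with the same value in every linear model of rank at most $d$.
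\end{cor}
\begin{proof}
Let $e:=d^2$. For $0\leq i<m$, let $P_i$ be the pattern $T_e(e+1)$ in the tower of the shifted sequence $n\mapsto X_{i(e+1)+n}$. These patterns use disjoint sets of colours. For each $i$, choose either $P_i$ or $\rev{P_i}$, take the connected sum of the chosen patterns along their axes, and give the resulting axis a new colour. This yields $2^m$ links.

The proof of Theorem \ref{thm:main} is unaffected by shifting the colours and by attaching fixed summands to the axis. So changing one choice does not change any $e$-recurrent invariant, and the doubles all have the same value in rank at most $d$.

The proof of Proposition \ref{prop:distinct} applies to the sublink formed by the axis and the body of any $P_i$. These sublinks are non-split, and they all contain the axis, so the whole link is non-split and its double is prime. A diffeomorphism between two of the doubles preserves colours, hence restricts to the doubles of these sublinks. It follows that the two choices agree for every $i$.
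\end{proof}

\chapter{Towards knots}\label{chap:knots}

\noindent\emph{In this chapter:}
\begin{itemize}
\item[$\triangleright$] Applied to patterns with an empty body, the tower produces knots. We determine which of them are reversible. --- \emph{Section \ref{sec:knottower}}
\item[$\triangleright$] A topological quantum field theory satisfies a recurrence along tori. We deduce that it cannot distinguish all prime knots. --- \emph{Section \ref{sec:tqft}}
\end{itemize}

\section{From links to knots}\label{sec:knottower}

A pattern with an empty body is just a knot, and the bracket of two knots is a knot. Let $H_j(n)$ be the tower of the sequence of knots $K^n$. By Lemma \ref{lem:reversible}, $H_j(n)=-H_j(n)$ for $1\leq n\leq j$.

There is no body in which to calculate commutators, so for the converse we use three standard results.
\begin{enumerate}
\item The complement of the Borromean rings is hyperbolic \cite[Chapter 3]{Thurston}.
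\item The decomposition of a knot exterior into Seifert fibred and atoroidal pieces, along a minimal family of incompressible tori, is unique up to isotopy. This is the JSJ decomposition; see \cite{Budney} for an account in terms of splicing.
\item A diffeomorphism between the exteriors of non-trivial knots preserves the meridian slope, and so extends to $S^3$, taking one knot to the other. This is the theorem of Gordon and Luecke \cite{GL}.
\end{enumerate}

\begin{lem}\label{lem:jsj}
Let $n,n'>j$. If an orientation-preserving diffeomorphism $h$ of $S^3$ takes $H_j(n)$ to $H_j(n')$ as a set, then $n=n'$ and $h$ preserves the orientation of the knot. In particular, $H_j(n)\neq-H_j(n)$.
\end{lem}
\begin{proof}
For $j=0$, this is Lemma \ref{lem:rigid}. Let $j\geq1$. By the inductive hypothesis, the knots $H_{j-1}(n)$, $H_{j-1}(n')$ and $H_{j-1}(j)$ are not reversible, hence are non-trivial. So, in the exteriors of $H_j(n)$ and $H_j(n')$, the two tori of the last splice are incompressible. The Borromean exterior is then the JSJ piece adjacent to the boundary.

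After an isotopy preserving the knot, $h$ takes this piece to the corresponding piece. It also takes the exteriors of $H_{j-1}(n)$ and $H_{j-1}(j)$ to those of $H_{j-1}(n')$ and $H_{j-1}(j)$, in some order. By the Gordon--Luecke theorem, the inductive hypothesis applies to both restrictions. Since $n\neq j$, the order is preserved. Moreover $n=n'$, and both restrictions preserve oriented meridians and longitudes.

It follows that $h$ preserves the oriented meridians and longitudes of $B_1$ and $B_2$. Putting back their neighbourhoods, we obtain a symmetry of the Borromean rings which fixes $B_1$ and $B_2$ with their orientations. By Lemma \ref{lem:borromean}, it preserves the orientation of $B_3$.
\end{proof}

\section{Field theories and prime knots}\label{sec:tqft}

\begin{dfn}
A \emph{field theory} is a symmetric monoidal functor $Z$ from the category of closed oriented surfaces and 3-dimensional cobordisms to $\RMod$ \cite{Atiyah}. It has \emph{torus rank at most $d$} if $Z(S^1\times S^1)$ is generated by $d$ elements.

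For a knot $J$, we write $Z(J)\in Z(S^1\times S^1)$ for the vector of its exterior, with the boundary parametrised by the oriented meridian and longitude.
\end{dfn}

As in Section \ref{sec:models}, duality forces the torus rank to be finite. The vector $Z(J)$ determines everything that the theory can compute by filling in the exterior of $J$, including the invariants of all its Dehn surgeries.

\begin{thm}\label{thm:knots}
For each $d\geq1$, there are prime knots $J$ and $J'$, not isotopic even as unoriented knots, such that $Z(J)=Z(J')$ in every field theory of torus rank at most $d$.
\end{thm}
\begin{proof}
For any knot $A$, the exterior of $A\cs K$ is obtained from that of $A$ by attaching a fixed cobordism: the exterior of $K$ together with one of its meridians. Let $\kappa$ be the image of this cobordism under $Z$, so that $Z(A\cs K)=\kappa Z(A)$. By the Cayley--Hamilton theorem,
\[
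Z(K^{d+1})=\sum_{n=1}^{d}a_n\,Z(K^n)
\]
for some $a_n\in R$.

The exteriors of $H_d(n)$ and $-H_d(n)$ are obtained from that of $K^n$ by attaching cobordisms $W$ and $W'$, both independent of $n$. By Lemma \ref{lem:reversible}, the linear map $Z(W)-Z(W')$ kills $Z(K^n)$ for $1\leq n\leq d$, so it also kills $Z(K^{d+1})$. Writing $H:=H_d(d+1)$, we conclude that $Z(H)=Z(-H)$. Yet $H\neq-H$, by Lemma \ref{lem:jsj}.

The knots $H\cs K$ and $(-H)\cs K$ have the same vector. They are distinct as unoriented knots: by unique factorisation, an isotopy between them would give $H=-H$ if it preserved orientations, and $K=-K$ if it reversed them.

Finally, let $J$ and $J'$ be their $(2,1)$-cables. Cabling attaches another fixed cobordism, so $Z(J)=Z(J')$. Cable knots are prime, and a cable determines its companion \cite{Schubert53,Budney}. This completes the proof.
\end{proof}

\backmatter
\chapter{Conclusion}

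A linear model which agrees on two sequences of connected sums for long enough must agree on them forever. Isotopy does not have this property: it can hold for $d$ steps, through $d$ unrelated symmetries, and then fail. This discrepancy is all that we used, and it is why the result does not depend on any classification of $R$-matrices.

The following questions are left open by the argument.

\begin{enumerate}
\item \emph{Knots in arbitrary linear models.} Does some linear model distinguish all knots? In the tower of Chapter \ref{chap:knots}, each level doubles the number of strands around which the input is tied. Without a bound on the torus rank, the length of the recurrence may grow faster than the height of the tower.

\item \emph{Hyperbolic links.} Our prime examples contain many essential tori, and these are what allows their parts to move independently. We do not know whether one linear model can distinguish all hyperbolic links.

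\item \emph{The size of a counterexample.} The links $L_d$ and $L_d'$ have $2^d+1$ components. It would be interesting to know the least number of components, or of crossings, needed to defeat every model of rank at most $d$.
\end{enumerate}

\end{document}
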